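\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Add}{\operatorname{Add}}
\newcommand{\sqr}{\operatorname{sq}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Alg}{\mathrm{Alg}}
\newcommand{\MF}{\mathrm{MF}}
\newcommand{\CMF}{\mathcal{MF}}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cP}{\mathcal P}
\newcommand{\rad}{\mathfrak r}
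\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\To}{\longrightarrow}

\begin{document}

\title[Group schemes of period 2: a short proof]
{A short proof of the classification of group schemes of period 2}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We reprove Abrashkin's classification of finite flat commutative group
schemes killed by 2 over the integers of a 2-adic field whose residue
field is algebraically closed. The proof needs only the basic theory of
finite flat group schemes. It also describes all morphisms, so that the
passage to quotient categories becomes unnecessary.
\end{abstract}
\maketitle

\section*{Introduction}

\subsection{Notation}

Let $k$ be an algebraically closed field of characteristic 2. Let $K_0$ be
an extension of $W(k)[1/2]$ of finite degree $e$, with ring of integers
$O_0$ and a chosen uniformiser $\pi_0$. Put $O=O_0[\pi]$ with
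$\pi^2=\pi_0$, so that $2O=\pi^{2e}O$. Let $\sigma$ be the squaring
endomorphism of $S=k[[t]]$. Square brackets denote Teichm\"uller
representatives. For $c=\sum c_it^i\in S$ we put $\hat c=\sum[c_i]\pi^i$;
this is a bijection from $S$ to $O$.

We write $\Alg_O$ and $\Alg_{O_0}$ for the categories of commutative finite
flat algebras over $O$ and $O_0$. Given ring elements $X_1,\dots,X_n$ and a
subset $I\subset\{1,\dots,n\}$, we put $X^I=\prod_{i\in I}X_i$.

\subsection{Group schemes}\label{S0.2}

Let $\Gr_{O_0}$ be the category of finite flat commutative group schemes
over $O_0$ killed by 2. For an object $G$ we write $A(G)$ for its algebra,
$\Delta$ for the coaddition, and $B(G)=A(G)\otimes_{O_0}O$. The category
$\Gr^*_{O_0}$ is the quotient of $\Gr_{O_0}$ by the morphisms of the form
$G\to G^{et}\to H^{mult}\to H$. Here $G^{et}$ is the maximal \'etale
quotient of $G$ and $H^{mult}$ is the maximal multiplicative subgroup
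of $H$.

We use the following standard facts, cf.\ \cite{Ra,Ta}. If $G_1\subset G$
is a flat closed subgroup, then the fppf quotient $G/G_1$ is a finite flat
group scheme and $G\to G/G_1$ is faithfully flat. Cartier duality is exact.
The schematic closure of a subgroup of the generic fibre of $G$ is a flat
closed subgroup of $G$.

\subsection{Filtered modules}

An object $\cM=(M^0,M^1,\varphi_1)$ of $\CMF_S$ consists of an $S$-module
$M^0$, a submodule $M^1$ and a $\sigma$-linear map $\varphi_1:M^1\to M^0$.
Morphisms are the linear maps which respect these data. The full
subcategory $\MF^e_S$ is defined by three conditions: $M^0$ is free of
finite rank, $t^eM^0\subset M^1$, and $\varphi_1(M^1)$ generates $M^0$.

An object of $\MF^e_S$ is \'etale if $M^1=t^eM^0$ and multiplicative if
$M^1=M^0$. The category $\MF^{e*}_S$ is the quotient of $\MF^e_S$ by the
morphisms of the form $\cM\to\cM^{mult}\to\cN^{et}\to\cN$. Here
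$\cM^{mult}$ is the maximal multiplicative quotient of $\cM$ and $\cN^{et}$
is the maximal \'etale subobject of $\cN$.

\subsection{Main result}

In Section \ref{S1} we define, by explicit equations, a contravariant
functor $\cG:\MF^e_S\To\Gr_{O_0}$.

\begin{Thm}\label{T}
{\rm a)} The functor $\cG$ is an antiequivalence of categories.

{\rm b)} It induces an antiequivalence between $\MF^{e*}_S$ and
$\Gr^*_{O_0}$.
\end{Thm}

The existence of an antiequivalence as in b) is the main theorem of
Abrashkin \cite{Ab2}. The existence of one as in a) is also known, since
$\MF^e_S$ is a form of the category of Breuil--Kisin modules killed by 2.
The classification of finite flat $p$-group schemes by such modules is due
to Breuil \cite{Br} and Kisin \cite{Ki} for $p>2$, and was completed for
$p=2$ by Kim \cite{Kim}, Lau \cite{Lau} and Liu \cite{Liu}. Far more
general bases are now covered by prismatic methods \cite{ALB,MM} and, for
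$p$-divisible groups, by sheared displays \cite{HL}. These approaches pass
through $p$-divisible groups and rest on crystalline or prismatic
Dieudonn\'e theory, displays, or $p$-adic Hodge theory. We do not compare
$\cG$ with the functors of any of these papers.

The contribution of this paper is the proof. The closest earlier work is
\cite{Ab2}, together with its predecessor \cite{Ab1} for odd $p$; it is the
only direct proof for $p=2$ and arbitrary $e$ that we know of. Its hardest
part is essential surjectivity. There one describes extensions by Kummer
theory, puts the Kummer generator in a normal form (the ``Main Lemma'' and
its elaboration), expands a Lubin--Tate logarithm, and descends from
$O[\sqrt\pi]$. None of these steps is needed below, and no result of
\cite{Ab1,Ab2} is assumed.

\subsection{Description of the method}

We keep the framework of \cite{Ab1,Ab2}, parts of which go back to
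\cite[Section 3.1]{Br}. From it we take the ring $O$ and the idea of
descending from $O$ to $O_0$, the operator $a\mapsto-a^2/2$, the shape of
the equations, and the induction on the order after a tame extension.
Subsections \ref{S2.2} and \ref{S2.3} adapt Abrashkin's proof of full
faithfulness by monomials and $\varphi_1$-nilpotent lifts. The
simplification has three sources.

First, we work in a quotient $R/J$ of an algebra $R\in\Alg_O$ in which
$2\ne0$, and we alter its addition so that it becomes a ring of
characteristic 2. The same alteration makes $a\mapsto-a^2/2$ additive. This
gives a filtered module $\cE(R)$ for which the functor
$R\mapsto\Hom(\cM,\cE(R))$ is representable. The group law and
functoriality are then automatic, and the descent to $O_0$ takes a few
lines. (Separating the residue field from the radical in this way recalls
the Zink ring used in \cite{Lau}.)

Second, we obtain primitive elements from the classical embedding of $G$
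into the unit group of the algebra $D$ dual to $A(G)$. The equations of $D$
have coefficients in $O_0$, and these become squares in $O/2$. Their square
roots define an algebra $\widetilde D$ and a homomorphism from
$G\otimes O/2$ to the units of $\widetilde D$, which is a form of the
Verschiebung. Its coordinates give the elements we need. This is
Proposition \ref{Pkey}, which takes the place of the Main Lemma.

Third, the induction step does not require finding all primitive elements
of $G$. By squaring we find them modulo the filtration, and the remaining
error is removed by solving a $\sigma$-linear equation.

\section{Construction of the functor $\cG$}\label{S1}

\subsection{The ideals $F$ and $J$}

An algebra $R\in\Alg_O$ is a finite product of complete local rings with
residue field $k$. Let $\rad$ be its ideal of topologically nilpotent
elements and let $a\mapsto\bar a$ be the projection to the perfect ring
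$\bar R=R/\rad$. The set
$$F=F_R=\{a\in R\mid a^2\in2R\}$$
is an ideal with $\pi^eR\subset F\subset\rad$. For $a\in F$ put
$\gamma(a)=-a^2/2$. Then
\begin{equation}\label{Egamma}
\gamma(a+b)=\gamma(a)+\gamma(b)-ab,\qquad\gamma(ra)=r^2\gamma(a)
\end{equation}
for $a,b\in F$ and $r\in R$, and $\varepsilon:=\gamma(\pi^e)$ is a unit.
Hence the map $a\mapsto\overline{\gamma(a)}$ is additive on $F$, and its
kernel $F^+$ is an ideal containing $\rad F$. Put $J=FF^+$, so that
$$2\rad\subset\rad F^2\subset J\subset F^2 .$$
Finally, put $J_0=J$ and $J_l=\rad^lF^2$ for $l\geqslant1$. These ideals
decrease and tend to $0$.

\begin{Lem}\label{LJ}
{\rm a)} $F=\pi^eR+F^+$ and $F^2=2R+J$.

{\rm b)} If $a\in F$ and $j\in J_l$, then
$\gamma(a+j)\equiv\gamma(a)\bmod J_{l+1}$.

{\rm c)} For $a\in R$, we have $2a\in J$ if and only if $a\in\rad$.
\end{Lem}

\begin{proof}
a) Since $\gamma(\pi^er)=\varepsilon r^2$ and $\bar R$ is perfect,
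$\pi^eR$ already maps onto $\bar R$ under $a\mapsto\overline{\gamma(a)}$.
This gives the first equality, and the second follows.

b) We have $FJ_l\subset J_{l+1}$. By \eqref{Egamma} it is therefore enough
to show $\gamma(rbc)\in J_{l+1}$ for $r\in\rad^l$ and $b,c\in F$, where
$c\in F^+$ if $l=0$. Indeed,
$\gamma(rbc)=-2r^2\gamma(b)\gamma(c)\in2\rad^{l+1}$.

c) If $2a\in J$, then by b) the iterate $\gamma^l(2a)=-2a^{2^l}$ lies in
$J_l$ for all $l\geqslant1$, so $a\in\rad$. The converse was noted above.
\end{proof}

\subsection{The filtered module $\cE(R)$}

For $\alpha,\beta\in\bar R$, the addition law of Witt vectors gives
$[\alpha]+[\beta]\equiv[\alpha+\beta]+2[\sqrt{\alpha\beta}]\bmod4R$.
Since 2 kills $\rad/J$, the direct sum $E^0(R)=\bar R\oplus\rad/J$ with the
product
$$(\alpha,x)(\beta,y)=(\alpha\beta,\ [\alpha]y+[\beta]x+xy)$$
is a finite-dimensional commutative $k$-algebra containing $\bar R$. For
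$a\in R$ put $\la a\ra=(\bar a,a-[\bar a])$. This defines a bijection
$R/J\to E^0(R)$, and
\begin{equation}\label{Eadd}
\la a\ra\la b\ra=\la ab\ra,\qquad
\la a\ra+\la b\ra=\big\la a+b+2[(\bar a\bar b)^{1/2}]\big\ra .
\end{equation}
We make $E^0(R)$ an $S$-algebra by $t\mapsto\la\pi\ra$; then $c\in S$ maps
to $\la\hat c\ra$. The sets $E^1(R)=\la F\ra$ and $E^2(R)=\la F^2\ra$ are
ideals, and $E^0(R)/E^2(R)=R/F^2$ as rings. By Lemma \ref{LJ}b) we can
define $\varphi_1:E^1(R)\to E^0(R)$ by $\varphi_1\la a\ra=\la\gamma(a)\ra$.

\begin{Prop}\label{PE}
{\rm a)} $\cE(R)=(E^0(R),E^1(R),\varphi_1)$ is an object of $\CMF_S$,
functorial in $R$.

{\rm b)} Multiplication by $t^{2e}$ kills $\rad/J$ and maps $\bar R$
bijectively onto $E^2(R)$.
\end{Prop}

\begin{proof}
In a), only the additivity of $\varphi_1$ is not immediate. Let $a,b\in F$
and write $a\equiv\pi^ex$, $b\equiv\pi^ey\bmod F^+$. Then
$\gamma(a)\gamma(b)\equiv(\varepsilon xy)^2\bmod\rad$ and
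$-ab\equiv2\varepsilon xy\bmod J$. So \eqref{Eadd} and \eqref{Egamma} give
$$\la\gamma(a)\ra+\la\gamma(b)\ra=\la\gamma(a)+\gamma(b)-ab\ra
=\la\gamma(a+b)\ra,$$
while $\la a\ra+\la b\ra=\la a+b\ra$. Part b) follows from Lemma
\ref{LJ}a),\,c).
\end{proof}

\begin{remark}
We have $E^0(O)=S/t^{2e+1}$, whereas $O/2\simeq S/t^{2e}$. The extra digit
separates the two points of $\mu_2(O)$.
\end{remark}

\subsection{The algebras $B_{\cM}$}\label{S1.3}

Let $\cM\in\MF^e_S$. Choose a basis $m_1,\dots,m_n$ of $M^0$ and integers
$0\leqslant s_i\leqslant e$ such that the $t^{s_i}m_i$ form a basis of
$M^1$. Then $\varphi_1(t^{s_i}m_i)=\sum_jc_{ij}m_j$ with
$C=(c_{ij})\in\GL_n(S)$. A morphism from $\cM$ to any $\cN\in\CMF_S$ is the
same as a vector $(y_1,\dots,y_n)$ with entries in $N^0$ such that
\begin{equation}\label{Emor}
t^{s_i}y_i\in N^1,\qquad\varphi_1(t^{s_i}y_i)=\sum_jc_{ij}y_j
\qquad(1\leqslant i\leqslant n).
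\end{equation}

Let $\bar c_{ij}\in k$ be the constant term of $c_{ij}$ and let
$\hat C=(\hat c_{ij})\in\GL_n(O)$. For $x\in R^n$, formula \eqref{Eadd}
gives $\sum_jc_{ij}\la x_j\ra=\la L_i(x)\ra$, where
$$L_i(x)=\sum_j\hat c_{ij}x_j+2[q_i(\bar x)],\qquad
q_i(\bar x)=\sum_{j<l}(\bar c_{ij}\bar c_{il}\bar x_j\bar x_l)^{1/2}.$$
Put $\eta_i=-2/\pi_0^{s_i}\in O_0$ and consider the system
\begin{equation}\label{Esys}
x_i^2=\eta_iL_i(x)\qquad(1\leqslant i\leqslant n).
\end{equation}
Apart from the terms $q_i$, these are the equations used in \cite{Ab2}.

\begin{Prop}\label{Prep}
{\rm a)} For $R\in\Alg_O$, the rule $m_i\mapsto\la x_i\ra$ identifies the
set of solutions $x\in R^n$ of \eqref{Esys} with $\Hom(\cM,\cE(R))$.

{\rm b)} This functor of $R$ is represented by an algebra
$B_{\cM}\in\Alg_O$. If $X=(X_1,\dots,X_n)$ is the universal solution, then
the $X^I$ form an $O$-basis of $B_{\cM}$.
\end{Prop}

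\begin{proof}
a) The system \eqref{Esys} says that $\pi^{s_i}x_i\in F$ and
$\gamma(\pi^{s_i}x_i)=L_i(x)$ for all $i$. By \eqref{Emor}, a morphism
$\cM\to\cE(R)$ is a class modulo $J$ of vectors $x$ with
$\pi^{s_i}x_i\in F$ and $\gamma(\pi^{s_i}x_i)\equiv L_i(x)\bmod J$. On such
a class $\bar x$ is constant, and
$$\Phi(x)=\hat C^{-1}\big(\gamma(\pi^{s_i}x_i)-2[q_i(\bar x)]\big)_i$$
maps the class to itself. By Lemma \ref{LJ}b), $x\equiv x'\bmod J_l$
implies $\Phi(x)\equiv\Phi(x')\bmod J_{l+1}$. So the class contains exactly
one fixed point of $\Phi$, that is, exactly one solution of \eqref{Esys}.

b) The polynomials $X_i^2-\bar\eta_i\sum_j\bar c_{ij}X_j$ have pairwise
coprime leading terms. So the quotient $B_k$ of $k[X_1,\dots,X_n]$ by them
has the basis $\{X^I\}$. For each $k$-point $\alpha$ of $B_k$, let
$B_\alpha$ be the quotient of $O[[X_1-[\alpha_1],\dots,X_n-[\alpha_n]]]$ by
the $n$ elements
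$$X_i^2-\eta_i\Big(\sum_j\hat c_{ij}X_j+2[q_i(\alpha)]\Big).$$
Then $B_\alpha/\pi$ is the local ring of $B_k$ at $\alpha$. Thus these
elements and $\pi$ form a system of parameters, hence a regular sequence,
and $B_\alpha$ is finite and flat over $O$. The algebra
$B_{\cM}=\prod_\alpha B_\alpha$ reduces to $B_k$ modulo $\pi$, so it has
the stated basis. It represents the solutions of \eqref{Esys} for local
$R$, and therefore for all $R$.
\end{proof}

\subsection{Descent to $O_0$}

\begin{Prop}\label{Pdesc}
There is an $O_0$-subalgebra $A_{\cM}\subset B_{\cM}$ with
$A_{\cM}\otimes_{O_0}O=B_{\cM}$ such that, for all $R_0\in\Alg_{O_0}$,
every $O$-algebra map $f:B_{\cM}\to R_0\otimes_{O_0}O$ sends $A_{\cM}$ into
$R_0$.
\end{Prop}

\begin{proof}
Write $B=B_{\cM}$. The involution $\tau:\pi\mapsto-\pi$ of $O$ over $O_0$
is the identity modulo $2\pi$. Define $\Phi^\tau$ like $\Phi$, with
$\tau(\hat C)$ in place of $\hat C$. By \eqref{Egamma}, it preserves the
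set of vectors in $B^n$ congruent to $X$ modulo $2\pi$. Since
$2\pi B\subset J$, it has a fixed point $X'$ in this set, as above. The
vector $X'$ solves \eqref{Esys} when $O$ acts on $B$ through $\tau$. So
$X\mapsto X'$ defines a $\tau$-linear ring endomorphism $\theta$ of $B$,
and $\theta\equiv\id\bmod2\pi$.

By Proposition \ref{Prep}a), two $O$-algebra maps from $B$ to an object of
$\Alg_O$ which agree modulo $2\pi$ are equal. Hence $\theta^2=\id$ and
$(1\otimes\tau)f\theta=f$. Let $A_{\cM}$ be the ring of invariants of
$\theta$. Then $f(A_{\cM})\subset R_0$, and the identity
$$b=\frac{b+\theta b}2+\pi\,\frac{b-\theta b}{2\pi}$$
shows that $B=A_{\cM}\oplus\pi A_{\cM}$.
\end{proof}

Put $\cG(\cM)=\Spec A_{\cM}$. The last two propositions give
$$\cG(\cM)(R_0)=\Hom(\cM,\cE(R_0\otimes_{O_0}O)),\qquad R_0\in\Alg_{O_0}.$$
The right-hand side is an $\F_2$-vector space, functorial in $R_0$ and
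$\cM$, and $\Alg_{O_0}$ is closed under tensor products. By Yoneda's lemma,
$\cG$ is an additive contravariant functor from $\MF^e_S$ to $\Gr_{O_0}$.
The order of $\cG(\cM)$ is $2^n$. Its coaddition is determined by
\begin{equation}\label{Eprim}
\la\Delta X_i\ra=\la X_i\otimes1\ra+\la1\otimes X_i\ra .
\end{equation}
In particular, $\cG(\cM)(R)=\Hom(\cM,\cE(R))$ as groups for $R\in\Alg_O$.

\section{Full faithfulness of $\cG$}\label{S2}

\subsection{Primitive elements}

Let $G\in\Gr_{O_0}$ and $B=B(G)$. Let
$\delta:\cE(B)\to\cE(B\otimes_OB)$ be the morphism
$\la b\ra\mapsto\la\Delta b\ra-\la b\otimes1\ra-\la1\otimes b\ra$. Define
$\cP(G)=(P^0(G),P^1(G),\varphi_1)$ by $P^j(G)=E^j(B)\cap\Ker\delta$.
Morphisms of schemes $G\to\cG(\cM)$ correspond to morphisms
$\cM\to\cE(B)$, and homomorphisms correspond to those killed by $\delta$.
Thus
\begin{equation}\label{Eadj}
\Hom_{\Gr_{O_0}}(G,\cG(\cM))=\Hom_{\CMF_S}(\cM,\cP(G)).
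\end{equation}

\begin{Lem}\label{Lprim}
{\rm a)} $P^0(G)\cap E^2(B)\subset t^{2e}P^0(G)$.

{\rm b)} If $b\in B$ and
$\Delta b\equiv b\otimes1+1\otimes b\bmod F_{B\otimes B}^2$, then
$\la b\ra\in P^0(G)+E^2(B)$.
\end{Lem}

\begin{proof}
The subring $\bar B\subset E^0(B)$ consists of the functions $G(k)\to k$,
and $\delta$ acts on it as the usual coboundary. We use Proposition
\ref{PE}b) for the tensor powers of $B$.

a) If $f\in\bar B$ and $\delta(t^{2e}f)=0$, then $\delta f=0$, so
$f\in P^0(G)$.

b) Put $y=\la b\ra$. Then $\delta y=t^{2e}c$ for a function
$c:G(k)\times G(k)\to k$. Viewed as a natural map $G(R)\to E^0(R)$, the
element $y$ satisfies
$$y(g+h)=y(g)+y(h)+t^{2e}c(\bar g,\bar h).$$
Applying this to universal points, we see that $c$ is a symmetric
2-cocycle. Since 2 kills both $G$ and $E^0(R)$, we also get
$t^{2e}c(\bar g,\bar g)=y(0)$, so $c$ is constant on the diagonal. After
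subtracting $t^{2e}c(0,0)$ from $y$, we may assume that $c$ vanishes there.
The extension of $G(k)$ by $k$ defined by $c$ is then killed by 2, so it
splits. Hence $c=\delta f$ with $f\in\bar B$, and $y-t^{2e}f\in P^0(G)$.
\end{proof}

\subsection{Monomials}\label{S2.2}

Let $B=B_{\cM}$, with the notation of Subsection \ref{S1.3}. Put
$r_i=e-s_i$, so that $\eta_iO=\pi^{2r_i}O$. Call a monomial $\pi^aX^I$,
$a\geqslant0$, \emph{heavy} if $a+\sum_{i\in I}r_i\geqslant e$.

\begin{Lem}\label{Lmon}
{\rm a)} The $O$-module $F_B$ is spanned by the heavy monomials.

{\rm b)} The $O$-module $F_B^2$ is spanned by the products of two heavy
monomials with no variable in common.
\end{Lem}

\begin{proof}
a) Put $L_i=L_i(X)$. The graded ring of $B/\pi$ for the filtration by
degree is $k[X]/(X_1^2,\dots,X_n^2)$. In characteristic 2, every invertible
linear substitution is an automorphism of this ring. Hence the products
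$L^I$ form a basis of $B$. Now use
$$\Big(\sum_Io_IX^I\Big)^2\equiv\sum_Io_I^2\,\eta^IL^I\bmod2B
\qquad(o_I\in O).$$

b) Let $\Sigma$ be the span in question. It suffices to show that
$X^IZ_1Z_2\in\Sigma$ for all $I$ and all heavy $Z_1,Z_2$. We use induction
on $\deg Z_1+\deg Z_2$. If no variable is repeated, write the product as
$(X^IZ_1)Z_2$. Otherwise some $X_i$ occurs in at least two of the three
factors. Let $Z_1',Z_2'$ be obtained from $Z_1,Z_2$ by substituting
$\pi^{r_i}$ for $X_i$. They are heavy and have smaller total degree, and
$X^IZ_1Z_2\in BZ_1'Z_2'$ because $X_i^2\in\pi^{2r_i}B$. By induction
$BZ_1'Z_2'\subset\Sigma$.
\end{proof}

Thus, if $\sum o_IX^I$ lies in $F_B^2$, then so does each of its terms, and
\begin{equation}\label{Elin}
o_\emptyset\in\pi^eO,\qquad o_{\{i\}}\in\pi^{e+s_i}O .
\end{equation}
The lemma also applies to $B\otimes_OB=B_{\cM\oplus\cM}$, with the
variables $X_i\otimes1$ and $1\otimes X_i$.

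\subsection{Recovering $\cM$}\label{S2.3}

Let $G=\cG(\cM)$. Let $u:\cM\to\cP(G)$, $m_i\mapsto\la X_i\ra$, be the
morphism which corresponds to $\id_G$ under \eqref{Eadj}.

\begin{Prop}\label{Pu}
{\rm a)} $u^{-1}(P^1(G))=M^1$ and $u(M^0)=P^0(G)$.

{\rm b)} The submodule $T=\Ker u$ of $M^1$ is stable under $\varphi_1$, and
$\varphi_1^j(T)$ tends to $0$ as $j\to\infty$.
\end{Prop}

\begin{proof}
a) For $a_i\in S$ we have
$u(\sum a_im_i)\equiv\la\sum\hat a_iX_i\ra\bmod E^2(B)$. So the first
equality follows from Lemma \ref{Lmon}a).

Let $\la b\ra\in P^0(G)$ with $b=\sum o_IX^I$. By \eqref{Eprim}, modulo
$F_{B\otimes B}^2$ we have
$$0\equiv\Delta b-b\otimes1-1\otimes b\equiv
-o_\emptyset+\sum o_{I\cup I'}X^I\otimes X^{I'},$$
where the sum is over the pairs of disjoint non-empty sets $I,I'$. By Lemma
\ref{Lmon}b), each term on the right lies in $F_{B\otimes B}^2$. Applying
the multiplication $B\otimes B\to B$, we get $o_IX^I\in F_B^2$ whenever
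$|I|\ne1$. Hence $\la b\ra\in u(M^0)+E^2(B)$. Lemma \ref{Lprim}a) now gives
$P^0(G)=u(M^0)+t^{2e}P^0(G)$, and Nakayama's lemma applies.

b) Stability is clear. By \eqref{Elin}, $T\subset t^eM^1$, so every element
of $\varphi_1(T)$ has the form $t^{2e}m$ with $m\in M^0$ and
$t^{2e}u(m)=0$. By Proposition \ref{PE}b), $u(m)$ lies in the nilpotent
ideal $\rad/J$ of $E^0(B)$. The $\sigma$-linear operator
$\varphi_0(y)=\varphi_1(t^ey)$ on $M^0$ satisfies
$u(\varphi_0y)=\la\varepsilon\ra u(y)^2$. Therefore
$\varphi_0^{j_0}(m)\in T\subset tM^0$ for some $j_0$ independent of $m$.
It follows that $\varphi_1^j(t^{2e}m)=t^{2e}\varphi_0^j(m)$ tends to $0$
uniformly in $m$.
\end{proof}

\begin{Cor}\label{Cff}
For $\cN\in\MF^e_S$, composition with $u$ is a bijection
$\Hom(\cN,\cM)\to\Hom(\cN,\cP(G))$. Hence $\cG$ is fully faithful.
\end{Cor}

\begin{proof}
Let $n,s_i,C$ now be the data of Subsection \ref{S1.3} for $\cN$. By
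\eqref{Emor}, morphisms from $\cN$ are the fixed vectors of the additive
operator $\Psi(y)=C^{-1}(\varphi_1(t^{s_i}y_i))_i$. By Proposition
\ref{Pu}a), a fixed vector with entries in $P^0(G)$ lifts to a vector $y$
with entries in $M^0$, the vector $\Psi(y)$ is defined, and
$y-\Psi(y)\in T^{\oplus n}$. By Proposition \ref{Pu}b), $\id-\Psi$ is
bijective on $T^{\oplus n}$, with inverse $\sum_{j\geqslant0}\Psi^j$. So
exactly one lift is fixed. The last assertion follows from \eqref{Eadj}.
\end{proof}

\section{Essential surjectivity of $\cG$}\label{S3}

\subsection{Groups of order 2}\label{S3.1}

We recall the simplest case of \cite{TO}. Let $G\in\Gr_{O_0}$ have order 2
and let $x$ be an $O_0$-basis of its augmentation ideal. Then
$$x^2=\eta x,\qquad\Delta x=x\otimes1+1\otimes x+\lambda\,x\otimes x$$
with $\eta,\lambda\in O_0$, and $\lambda\eta=-2$ because $G$ is killed by
2. So $\eta$ determines $G$. After rescaling $x$ we have
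$\lambda=\pi_0^s$ with $0\leqslant s\leqslant e$.

Let $\cM(s)=(Sm,St^sm,\varphi_1)$ with $\varphi_1(t^sm)=m$. For this module
\eqref{Esys} reads $X^2=\eta X$, the element $X$ is fixed by $\theta$, and
the zero section is $X=0$. Hence $G=\cG(\cM(s))$ with $x=X$. By Proposition
\ref{Pu}a), $P^0(G)=S\la x\ra$.

\subsection{Extending a primitive element}

A \emph{flag} in $G\in\Gr_{O_0}$ is a chain
$0=G_0\subset G_1\subset\dots\subset G_n=G$ of flat closed subgroups with
$G_j$ of order $2^j$. Until the end of Subsection \ref{S3.4} we assume that
$G$ has a flag. If $n\geqslant1$, we take $x,s,\eta$ as above for $G_1$,
and write $\rho:\cP(G)\to\cP(G_1)$ for the restriction. The quotient
$H=G/G_1$ also has a flag.

\begin{Prop}\label{Pkey}
If $n\geqslant1$, there is $\zeta\in P^1(G)$ with
$\rho(\zeta)=t^s\la x\ra$, and hence with
$\rho(\varphi_1\zeta)=\la x\ra$.
\end{Prop}

\begin{proof}
Let $D_j$ be the $O_0$-linear dual of $A(G_j)$, that is, the algebra of the
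Cartier dual of $G_j$. It is locally free of rank 2 over its subalgebra
$D_{j-1}$. As $D_{j-1}$ is a product of local rings, there is a basis of
the form $1,z_j$. Therefore
$$D_n=O_0[z_1,\dots,z_n]/(f_1,\dots,f_n),$$
where $f_j\in O_0[z_1,\dots,z_j]$ is monic of degree 2 in $z_j$. We take
for $1,z_1$ the basis dual to $1,x$. Then $f_1=z_1^2-\pi_0^sz_1$.

Every element of $O_0/2$ is a square in $O/2$. Replace each coefficient of
$f_j$ by a square root in $O/2$, to get a polynomial
$\tilde f_j(w_1,\dots,w_j)$ which is monic of degree 2 in $w_j$. We choose
$\tilde f_1=w_1^2-\pi^sw_1$. For any commutative $O/2$-algebra $\Lambda$,
the rings
$$D_\Lambda=\Lambda[z]/(f_1,\dots,f_n),\qquad
\widetilde D_\Lambda=\Lambda[w]/(\tilde f_1,\dots,\tilde f_n)$$
are free over $\Lambda$, with bases $\{z^I\}$ and $\{w^I\}$. Define ring
homomorphisms
$$D_\Lambda\overset{v}\To\widetilde D_\Lambda\overset{v'}\To D_\Lambda$$
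as follows: $v$ is $\Lambda$-linear and sends $z_j$ to $w_j^2$, while $v'$
squares the elements of $\Lambda$ and sends $w_j$ to $z_j$. They are well
defined because they take $f_j$ to $\tilde f_j^{\,2}$ and $\tilde f_j$ to
$f_j$, respectively. The composite $v'v$ is the squaring map.

A point $g\in G(\Lambda)$ is a linear map $A(G)\to\Lambda$. In this way
$G(\Lambda)$ is a subgroup of $D_\Lambda^\times$, and $g^2=1$ for all its
elements. Write
$$v(g)=1+\sum_IY_I(g)\,w^I .$$
The functions $Y_I$ are natural in $\Lambda$, so they are elements of
$B/2B$, where $B=B(G)$. Lift them to $B$. Applying $v'$ gives
$\sum_IY_I(g)^2z^I=0$, so all $Y_I$ lie in $F_B$. The identity
$v(gh)=v(g)v(h)$ shows that $\Delta Y_I-Y_I\otimes1-1\otimes Y_I$ is,
modulo 2, a linear combination of the products $Y_{I'}\otimes Y_{I''}$.
Thus it lies in $F_{B\otimes B}^2$. By Lemma \ref{Lprim}b) there is
$\zeta\in P^1(G)$ with $\zeta\equiv\la Y_{\{1\}}\ra\bmod E^2(B)$.

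For $g\in G_1(\Lambda)$ we have $g=1+x(g)z_1$, and so
$v(g)=1+\pi^sx(g)w_1$. Hence $Y_{\{1\}}$ restricts to $\pi^sx$ modulo 2. By
Lemma \ref{Lprim}a),
$$\rho(\zeta)-t^s\la x\ra\in t^{2e}P^0(G_1)=t^{2e}S\la x\ra .$$
Since $s<2e$, it remains to multiply $\zeta$ by a unit of $S$.
\end{proof}

\subsection{Additive functions modulo 2}

The square of any element of $B(G)/2$ lies in the subring $A(G)/2$. So
$\la b\ra\mapsto b^2$ is a ring homomorphism
$$\sqr:E^0(B(G))\To A(G)/2 .$$
Its kernel is $E^1(B(G))$, and it maps the image of $S$ onto $O_0/2$. It
sends $P^0(G)$ into
$\Add(G):=\Hom(G\otimes O_0/2,\mathbb G_a)\subset A(G)/2$. Since $H=G/G_1$,
we have an exact sequence
\begin{equation}\label{Eex}
0\To\Add(H)\To\Add(G)\To\Add(G_1).
\end{equation}

\begin{Lem}\label{Lsq}
If $G$ has a flag, then $\sqr(P^0(G))=\Add(G)$.
\end{Lem}

\begin{proof}
Use induction on $n$, the case $n=0$ being trivial. The group $\Add(G_1)$
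consists of the $ax$ with $a\in O_0/2$ and $a\pi_0^s=0$. These are the
multiples of $\eta x=\sqr\la x\ra$. By Proposition \ref{Pkey} they are
restrictions of elements of $\sqr(S\varphi_1\zeta)$. Now apply \eqref{Eex}
and the lemma for $H$.
\end{proof}

\subsection{Groups with a flag}\label{S3.4}

We need a standard fact of $\sigma$-linear algebra.

\begin{Lem}\label{LLang}
Let $a,b:U\to U'$ be maps of finite-dimensional $k$-vector spaces, with $a$
linear and surjective and $b$ $\sigma$-linear. Then $a-b$ is surjective.
\end{Lem}

\begin{proof}
Restrict to a complement of $\Ker a$. Then $a-b$ is a homomorphism of
vector groups with bijective differential. Its image is an open subgroup of
the connected group $U'$, hence all of $U'$.
\end{proof}

\begin{Prop}\label{Pflag}
If $G$ has a flag, then $G\simeq\cG(\cM)$ for some $\cM\in\MF^e_S$.
\end{Prop}

\begin{proof}
The case $n=0$ is trivial, so by induction we may assume $H=\cG(\cN)$. Let
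$u:\cN\to\cP(G)$ correspond to the projection $G\to H$. Put
$Q^j=P^j(G)\cap\Ker\rho$, so that $u(N^0)\subset Q^0$. We claim that
\begin{equation}\label{EQ}
u^{-1}(P^1(G))=N^1,\qquad Q^0=u(N^0)+Q^1 .
\end{equation}
The first equality follows from Proposition \ref{Pu}a), because $P^1$ is
the kernel of $\sqr$ on $P^0$ and $A(H)/2\to A(G)/2$ is injective. For the
second, let $y\in Q^0$. Then $\sqr(y)\in\Add(H)$ by \eqref{Eex}. By Lemma
\ref{Lsq} and Proposition \ref{Pu}a) for $H$, there is $y'\in u(N^0)$ with
$\sqr(y')=\sqr(y)$. Thus $y-y'\in Q^1$.

By \eqref{EQ} and Lemma \ref{LLang}, the map
$$\id-t^s\varphi_1:Q^1\To Q^0/u(N^0)$$
is surjective. The element $\zeta$ of Proposition \ref{Pkey} satisfies
$\zeta-t^s\varphi_1\zeta\in Q^0$. After changing $\zeta$ by an element of
$Q^1$, we may therefore assume that
$$\zeta=t^s\varphi_1\zeta+u(\nu)\qquad\text{for some }\nu\in N^0 .$$
Define $\cM\supset\cN$ by
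$$M^0=N^0\oplus Sm,\qquad M^1=N^1\oplus S(t^sm+\nu),\qquad
\varphi_1(t^sm+\nu)=m .$$
The element $u(t^{e-s}\nu)=t^{e-s}\zeta-t^e\varphi_1\zeta$ lies in
$P^1(G)$, so $t^{e-s}\nu\in N^1$ by \eqref{EQ}. Hence $t^em\in M^1$ and
$\cM\in\MF^e_S$.

Setting $u(m)=\varphi_1\zeta$ extends $u$ to a morphism $\cM\to\cP(G)$. Let
$f:G\to\cG(\cM)$ be the corresponding homomorphism. Its composite with
$\cG(\cM)\to\cG(\cN)=H$ is the projection, so $\Ker f\subset G_1$. Since
$\rho(u(m))=\la x\ra$, the image of $B_{\cM}\to B(G_1)$ contains an element
congruent to $x$ modulo $J$. In $B(G_1)$ we have $J\subset\pi B(G_1)$ by
\eqref{Elin}. So this algebra map is surjective, and $\Ker f=0$. Thus $f$
is a closed immersion of finite flat group schemes of the same order, that
is, an isomorphism.
\end{proof}

\subsection{Tame descent}

\begin{Prop}\label{Ptame}
Every $G\in\Gr_{O_0}$ is isomorphic to $\cG(\cM)$ for some
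$\cM\in\MF^e_S$.
\end{Prop}

\begin{proof}
There is a finite tame extension $K_0'$ of $K_0$ whose absolute Galois
group acts on the $\F_2$-space $G(\bar K_0)$ through a 2-group, and so
preserves a complete flag of subspaces. Let $O_0'$ be its ring of integers.
Schematic closure gives a flag in $G'=G\otimes O_0'$.

The degree $d$ of $K_0'/K_0$ is odd. Since $k$ is algebraically closed, we
can choose $\pi'$ such that $\pi'^d=\pi$ and $\pi'^2$ is a uniformiser of
$K_0'$. Put $O'=O[\pi']$ and $S'=k[[t']]$ with $t'^d=t$. We apply the
preceding results to $O_0',O',S'$. By Proposition \ref{Pflag}, $G'$ is the
group scheme of some $\cM'\in\MF^{de}_{S'}$. Let $B'=B(G)\otimes_OO'$, and
let $u':\cM'\to\cP(G')\subset\cE(B')$ be the morphism of Subsection
\ref{S2.3}.

The group $\Gamma=\mu_d(k)$ acts on $O'$ and $S'$ by
$\pi'\mapsto[\omega]\pi'$ and $t'\mapsto\omega t'$. So it acts on $B'$, and
semilinearly on $\cP(G')$. For $\omega\in\Gamma$, the map $\omega u'$ is a
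morphism to $\cP(G')$ from a twist of $\cM'$, which again lies in
$\MF^{de}_{S'}$. By Corollary \ref{Cff} it lifts uniquely to an
$\omega$-linear endomorphism of $\cM'$. By uniqueness these lifts form an
action of $\Gamma$.

By \eqref{Elin}, $u'$ embeds $M'^0/t'M'^0$ into $B'/(\pi'B'+F_{B'}^2)$, on
which $\Gamma$ acts trivially. Also, $\varphi_1$ induces an equivariant
bijection $M'^1/t'M'^1\to M'^0/t'M'^0$. Hence $\Gamma$ acts trivially on
both quotients. Averaging over $\Gamma$, we obtain invariant bases of
$M'^0$ and $M'^1$. So $\cM=(\cM')^\Gamma$ belongs to $\MF^e_S$, and
$\cM'=\cM\otimes_SS'$.

For $R\in\Alg_{O'}$ we now have
$$G(R)=\Hom_{\CMF_{S'}}(\cM',\cE(R))=\Hom_{\CMF_S}(\cM,\cE(R))
=\cG(\cM)(R).$$
This is an isomorphism of group schemes
$G\otimes O'\simeq\cG(\cM)\otimes O'$. It is induced by the $O$-algebra map
$h:B_{\cM}\to B'$ which corresponds to $u'|_{\cM}$. As $u'|_{\cM}$ is
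$\Gamma$-invariant, $h$ takes values in $(B')^\Gamma=B(G)$. By Proposition
\ref{Pdesc}, $h(A_{\cM})\subset A(G)$. So the isomorphism is defined over
$O_0$.
\end{proof}

\subsection{Proof of Theorem \ref{T}}

Part a) is Corollary \ref{Cff} together with Proposition \ref{Ptame}.

For b), recall that $k$ is algebraically closed. So the \'etale and the
multiplicative objects of $\Gr_{O_0}$ are the powers of $\Z/2$ and of
$\mu_2$. Likewise, those of $\MF^e_S$ are the powers of $\cM(e)$ and of
$\cM(0)$, because a $\sigma$-linear operator with invertible matrix over
$S$ has a basis of fixed vectors. By Subsection \ref{S3.1},
$\cG(\cM(e))=\Z/2$ and $\cG(\cM(0))=\mu_2$. Thus $\cG$ matches the \'etale
objects of the two categories, and also the multiplicative ones.

A morphism becomes zero in $\Gr^*_{O_0}$ exactly when it factors through
some morphism from an \'etale object to a multiplicative one. A morphism
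becomes zero in $\MF^{e*}_S$ exactly when it factors through some morphism
from a multiplicative object to an \'etale one. Both statements follow from
the universal properties of the maximal subobjects and quotients in the
definitions. Since $\cG$ reverses arrows, it identifies these two classes
of morphisms. Hence it induces an antiequivalence between $\MF^{e*}_S$ and
$\Gr^*_{O_0}$. \qed

\end{document}
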